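\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ul}{\underline}
\newcommand{\suma}{\sideset{}{^*}\sum}

\title{Secondary terms for squareful numbers in hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq4$, and count the points of height at most $B$ on the hyperplane $\sum_{i=0}^nX_i=0$ in $\PP^n$ whose coordinates are coprime squareful integers. Van Valckenborgh showed that their number is $C_0B^{(n-1)/2}+O(B^{(n-1)/2-\delta})$ for some $\delta>0$. We prove that the best possible value of $\delta$ is $1/6$, for every $n\geq4$, by finding a second main term and showing that its coefficient is negative. For $n\geq5$ we also obtain a third term, with an error $o(B^{(n-1)/2-1/3})$.
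\end{abstract}
\maketitle

\section{Introduction}
An integer is squareful if no prime divides it exactly once. Linear relations between such integers are a basic test for Campana's theory of rational points on orbifolds \cite{Cam}, and for the conjecture of Manin type stated in \cite{PSTVA}. Identify $\PP^{n-1}$ with the hyperplane $X_0+\dots+X_n=0$ in $\PP^n$ and put $\Delta=\sum_{i=0}^n\frac12[X_i=0]$. A rational point of the orbifold $(\PP^{n-1},\Delta)$ is a point $(a_0:\ldots:a_n)$ of the hyperplane for which the $a_i$ are squareful integers with $\gcd(a_0,\dots,a_n)=1$. Its height is $\max_i|a_i|$. We write $N(B)$ for the number of such points of height at most $B$, and we put
$$\kappa=(n-1)/2.$$
Van Valckenborgh \cite[Theorem 1.1]{VV} proved that for $n\geq4$ there are $C_0>0$ and $\delta>0$ with
\begin{equation}\label{eq:VV}
N(B)=C_0B^{\kappa}+O(B^{\kappa-\delta}).
\end{equation}

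Later work has enlarged the class of problems for which such a formula is known. Browning and Yamagishi \cite{BY} treat $m$-full numbers, and Balestrieri et al.\ \cite{Bal} treat diagonal hypersurfaces. The case $n=2$ was studied in \cite{BVV} and \cite{HB}, and the case $n=3$, where a thin set must be removed, by Shute \cite{Shute}. In a recent preprint, Bernert and Diao \cite{BD} obtain the analogue of \eqref{eq:VV} in both these cases, and fill a gap in \cite{Shute}. All these formulae have a single main term. Our goal is to find the true size of the remainder in \eqref{eq:VV}, in the whole range $n\geq4$.

\begin{theo}\label{theo:main}
For $n\geq4$ there are real constants $C_0>0$, $C_1<0$ and $C_2$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[(i)] If $n=4$, then for every $\eps>0$,
$$N(B)=C_0B^{3/2}+C_1B^{4/3}+O(B^{13/10+\eps}).$$
\item[(ii)] If $n\geq5$, then for some absolute constant $c>0$,
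$$N(B)=C_0B^{\kappa}+C_1B^{\kappa-1/6}+C_2B^{\kappa-1/3}+O\left(B^{\kappa-1/3}\exp\left(-c\frac{(\log B)^{3/5}}{(\log\log B)^{1/5}}\right)\right).$$
\end{enumerate}
\end{theo}

\begin{cor}
For every $n\geq4$, formula \eqref{eq:VV} holds with $\delta=1/6$ and fails for every $\delta>1/6$.
\end{cor}

Part (ii) is the counterpart of the theorem of Bateman and Grosswald \cite{BG} that the number of squareful integers in $[1,B]$ is
$$\frac{\zeta(3/2)}{\zeta(3)}B^{1/2}+\frac{\zeta(2/3)}{\zeta(2)}B^{1/3}+o(B^{1/6}).$$
In both formulae the relative error is $o(B^{-1/3})$. In Section \ref{sec:orbi} we express $C_1$ as $\zeta(2/3)$ times a positive sum of products of local densities. Lower order terms of a different origin occur in Waring's problem; see Vaughan and Wooley \cite{VW}.

The proof of Theorem \ref{theo:main} relies only on classical results. Two recently announced theorems sharpen the error terms. As they are so far only in preprints, we state them as hypotheses.

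\begin{theo}\label{theo:cond}
\begin{enumerate}
\item[(i)] Suppose that each positive integer $m$ has $O_\eps(m^\eps)$ representations as a sum of two positive squareful numbers. Then the error term in Theorem \ref{theo:main}(i) is $O(B^{5/4+\eps})$.
\item[(ii)] Suppose that $\zeta(s)\neq0$ for $\re s>\theta$, where $1/2\leq\theta<1$. Then the error term in Theorem \ref{theo:main}(ii) is $O(B^{\kappa-1/2+\rho+\eps})$, where $\rho=(7-2\theta)/(44-14\theta)<1/6$.
\end{enumerate}
\end{theo}

The first hypothesis is contained in \cite[Proposition 2]{BD}, which rests on an announced case of Vojta's conjecture. The second is announced with $\theta=7/8$ in \cite{OAI}, and this value gives the error $O(B^{\kappa-1/3-1/762+\eps})$. For $n=4$ one expects a third term $C_2B^{7/6}$. It lies below the square root barrier $B^{5/4}$ of the circle method, and we do not detect it.

\section{Description of the proof}
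We write $e(\alpha)=\exp(2\pi i\alpha)$ and denote the divisor function by $\tau$. Tuples are underlined, and $\sum_a^*$ is a sum over the reduced residues modulo $q$. The value of $\eps>0$ may change from line to line. Implied constants may depend on $n$, $\eps$, $\theta$ and a parameter $\eta$ introduced below, but on nothing else.

\begin{definition}
For a squarefree integer $d\geq1$, let $\mathcal S_d$ be the set of positive integers $m$ such that $v_p(m)\neq1$ for all primes $p\nmid d$. We put
$$M_d(B)=\Bigl\{\ul m\in\Z^{n+1}:\ \sum_{i=0}^nm_i=0,\ |m_i|\in\mathcal S_d\text{ and }|m_i|\leq B\text{ for all }i\Bigr\}.$$
\end{definition}

Each $m\in\mathcal S_d$ is uniquely of the form $\ell x^2y^3$, where $\ell,x,y$ are positive, $\ell\mid d$, and $y$ is squarefree and prime to $d$. The nonzero squareful multiples of $d$ are the numbers $\pm d^2m$ with $m\in\mathcal S_d$. So if $N^+(B)$ counts the points in $N(B)$ with no zero coordinate, M\"obius inversion gives
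\begin{equation}\label{eq:mobius}
N^+(B)=\frac12\sum_{d\leq\sqrt B}\mu(d)\,\#M_d(B/d^2).
\end{equation}
We therefore need estimates that are uniform in $d$. We write $U\prec V$ if $U\ll(dB)^\eps V$ for every $\eps>0$.

We prove Theorems \ref{theo:main} and \ref{theo:cond} together. Let $\mathcal L(t)=(\log t)^{3/5}(\log\log t)^{-1/5}$ for $t\geq16$, and $\mathcal L(t)=\mathcal L(16)$ for $0<t<16$. With a small absolute constant $c>0$, put
$$\omega(t)=t^{1/7}+t^{1/6}\exp(-c\mathcal L(t)),\qquad
E(B)=\begin{cases}B^{13/10+\eps}&\text{if }n=4,\\ B^{\kappa-1/2}\omega(B)&\text{if }n\geq5.\end{cases}$$
Under the hypothesis of Theorem \ref{theo:cond}(i) we replace $13/10$ by $5/4$. Under that of Theorem \ref{theo:cond}(ii) we take $\omega(t)=t^{1/7}+t^{\rho+\eps}$ instead. In all cases
\begin{equation}\label{eq:omega}
\omega(t/u)\ll u^{-1/7}\omega(t)\qquad(t>0,\ u\geq1).
\end{equation}

As in \cite{VV}, we use the circle method. To see the secondary terms we need major arcs with denominators up to about $B^{1/2}$. On these arcs the exponential sum over $\mathcal S_d$ has two main terms, and the fourth moment of Dirichlet $L$-functions controls the remainder in mean square. The main step is then a sixth moment bound on the set where the exponential sum is larger than its major arc approximation allows. At a point $\alpha$ of this set, many of the numbers $\alpha\ell y^3$ have good rational approximations that are unrelated to one another. Any three of these give a solution of $y_1^3z_1+y_2^3z_2+y_3^3z_3=0$, and we count such solutions.

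\section{Calculating $\#M_d(B)$}\label{sec:circle}
In this section $B\geq16$ is an integer. With $T=\R/\Z$ we have
\begin{equation}\label{eq:circle}
\#M_d(B)=\int_Tf(\alpha)^{n+1}d\alpha,\qquad f(\alpha)=2\re\sum_{m\in\mathcal S_d,\ m\leq B}e(\alpha m).
\end{equation}
For real $\alpha$ and $(m,b)\in\Z^2$, put $\|(m,b)\|_\alpha=|m|+B|m\alpha-b|$. Then
\begin{equation}\label{eq:det}
|mb'-m'b|\leq B^{-1}\|(m,b)\|_\alpha\|(m',b')\|_\alpha .
\end{equation}
We define
$$h(\alpha)=\min_{q\geq1,\ a\in\Z}\|(q,a)\|_\alpha,\qquad \Phi(\alpha)=(B/h(\alpha))^{1/2}.$$
Dirichlet's theorem gives $h\leq2B^{1/2}$, so $\Phi\geq1$. The subset $\{h\leq H\}$ of $T$ has measure at most $2H^2/B$. A dyadic decomposition therefore gives
\begin{equation}\label{eq:Phi}
\int_T\Phi^p\,d\alpha\prec B^{p/2-1}\qquad(4\leq p\leq n+1).
\end{equation}
Let $Q=B^{1/2}/2$. The \emph{major arcs} are the sets of $\alpha=a/q+\beta$ with $q(1+B|\beta|)\leq Q$, where $\gcd(a,q)=1$. By \eqref{eq:det} they are disjoint, and on them $h(\alpha)=q(1+B|\beta|)$. Their union is $\MM=\{h\leq Q\}$. On the \emph{minor arcs} $\mathfrak m=T\setminus\MM$ we have $\Phi\ll B^{1/4}$.

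\subsection{Major arcs}
For $\gcd(a,q)=1$ and $\re s>1/2$, let
$$D(s,a/q)=\sum_{m\in\mathcal S_d}e(am/q)m^{-s}.$$
We expand this in Dirichlet characters, as is customary for squareful numbers in progressions (see \cite{Chan} and its references). Write $m=uv$, where $v$ is squareful and prime to $dq$, and $u\in\mathcal S_d$ is composed of primes dividing $dq$. In this subsection $\sum_u$ runs over all such $u$. For fixed $\sigma>0$ we will often use the bound
\begin{equation}\label{eq:smooth}
\sum_uu^{-\sigma}\leq\prod_{p\mid dq}(1-p^{-\sigma})^{-1}\ll(dq)^\eps .
\end{equation}
Put $q_u=q/\gcd(q,u)$ and $u'=u/\gcd(q,u)$. Then $au'v$ is prime to $q_u$, and so
\begin{equation}\label{eq:D}
D(s,a/q)=\sum_u\frac{u^{-s}}{\varphi(q_u)}\sum_{\chi\bmod q_u}G(\overline\chi)\chi(au')Z(s,\chi).
\end{equation}
Here $G(\chi)$ is the Gauss sum, which satisfies $|G(\chi)|\leq q_u^{1/2}$, and
$$Z(s,\chi)=\sum_{\substack{v\geq1\text{ squareful}\\ \gcd(v,dq)=1}}\frac{\chi(v)}{v^s}=\frac{L_{dq}(2s,\chi^2)L_{dq}(3s,\chi^3)}{L_{dq}(6s,\chi^6)}.$$
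The subscript means that the Euler factors at the primes dividing $dq$ are omitted. Thus $D$ is meromorphic for $\re s>1/6$, with at most simple poles at $1/2$ and $1/3$ and no others. It has polynomial growth in vertical strips in $\re s\geq1/4$.

\subsubsection{The singular series and integral}
For $k=2,3$ we define
$$\sigma_k(a/q)=k\Res_{s=1/k}D(s,a/q),\qquad I_k(\gamma)=\int_0^1e(\gamma x^k)dx\ll(1+|\gamma|)^{-1/k}.$$

\begin{lem}\label{lem:sigma}
We have $\sigma_k(a/q)\ll(dq)^\eps q^{-1/k}$. If $\gcd(b,q)=1$, then $\sigma_2(ab^2/q)=\sigma_2(a/q)$.
\end{lem}
\begin{proof}
In \eqref{eq:D}, only characters with $\chi^k$ principal contribute to the residue. This gives the second statement. For each $u$ there are $O(q^\eps)$ such characters. The residue of $Z(s,\chi)$ at $1/2$ is $O(1)$. At $1/3$ it is $\ll|L_{dq}(2/3,\chi^2)|\ll(dq)^\eps q_u^{1/6}$, by the convexity bound. Hence
$$\sigma_k(a/q)\ll(dq)^\eps\sum_u(uq_u)^{-1/k}=(dq)^\eps q^{-1/k}\sum_u(u')^{-1/k}.$$
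Each value of $u'$ occurs at most $\tau(q)$ times, so the last sum is $O((dq)^\eps)$.
\end{proof}

Put $P_k(a/q,\gamma)=2\re(\sigma_k(a/q)I_k(\gamma))$. For $\alpha=a/q+\beta\in\MM$ we set
$$f_k(\alpha)=B^{1/k}P_k(a/q,B\beta),\qquad F=f_2+f_3,\qquad g=f-F.$$
By Lemma \ref{lem:sigma},
\begin{equation}\label{eq:P}
P_k(a/q,\gamma)\ll(dq)^\eps\bigl(q(1+|\gamma|)\bigr)^{-1/k},\qquad f_2\prec\Phi,\qquad f_3\prec\Phi^{2/3}.
\end{equation}

\begin{prop}\label{prop:mainterms}
For $j=0,1,2$ the expression
$$A_j(d)=\binom{n+1}{j}\sum_{q=1}^\infty\suma_a\int_\R P_2(a/q,\gamma)^{n+1-j}P_3(a/q,\gamma)^jd\gamma$$
converges absolutely and is $O(d^\eps)$. Moreover,
$$\int_\MM F^{n+1}d\alpha-\sum_{j=0}^2A_j(d)B^{\kappa-j/6}\prec B^{(n+1)/4}+B^{\kappa-1/2}.$$
\end{prop}
\begin{proof}
The triples $(q,a,\gamma)$ with $H\leq q(1+|\gamma|)<2H$ have total measure $O(H^2)$. By \eqref{eq:P} they contribute $O(d^\eps H^{1-\kappa+j/6+\eps})$ to $A_j(d)$. Since $\kappa-j/6\geq7/6$, the first assertion follows.

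Now expand $F^{n+1}$. For $j\leq2$, the term containing $f_3^j$ gives $B^{\kappa-j/6}$ times the part of $A_j(d)$ with $q(1+|\gamma|)\leq Q$. Completing it costs $\prec B^{\kappa-j/6}Q^{1-\kappa+j/6}\ll B^{(n+1)/4}$. The terms with $j\geq3$ are $\prec\Phi^n$, and we apply \eqref{eq:Phi}.
\end{proof}

\subsubsection{The remainder in mean square}
We use the fourth moment estimate
\begin{equation}\label{eq:L4}
\sum_{\chi\bmod r}\int_{-V}^V|L(\sigma+it,\chi)|^4dt\ll(rV)^{1+\eps}\qquad(V\geq1,\ \sigma\in\{1/2,3/4\}).
\end{equation}
For $\sigma=1/2$ this follows from \cite[Theorem 10.1]{Mon} on summing over conductors. The case $\sigma=3/4$ then follows by convexity of mean values.

\begin{prop}\label{prop:meansquare}
For $1\leq H\leq Q$ we have $\int_{\{h\leq H\}}g^2\,d\alpha\prec H^2B^{-1/2}$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{eq:Dmean}
\suma_a\int_{-V}^V|D(\tfrac14+it,a/q)|^2dt\ll(dqV)^\eps qV\qquad(V\geq1).
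\end{equation}
By Minkowski's inequality and \eqref{eq:smooth}, it suffices to consider one $u$ in \eqref{eq:D}, without the factor $u^{-s}$. With $r=q_u$, orthogonality gives
$$\suma_a\Bigl|\frac1{\varphi(r)}\sum_{\chi\bmod r}G(\overline\chi)\chi(au')Z(s,\chi)\Bigr|^2\leq\frac{qr}{\varphi(r)^2}\sum_{\chi\bmod r}|Z(s,\chi)|^2.$$
For $s=\frac14+it$ we have $|Z(s,\chi)|^2\ll(dq)^\eps(|L(2s,\chi^2)|^4+|L(3s,\chi^3)|^4)$. The maps $\chi\mapsto\chi^2$ and $\chi\mapsto\chi^3$ have fibres of size $O(r^\eps)$. So \eqref{eq:L4} gives \eqref{eq:Dmean}.

Choose a smooth nonincreasing function $w$ on $[0,\infty)$, equal to $1$ on $[0,B]$ and to $0$ on $[B+1,\infty)$, with $w',w''\ll1$. For $\alpha=a/q+\beta\in\MM$, put $W=1+B|\beta|$ and
$$\widetilde w(s)=\int_0^\infty w(x)e(\beta x)x^{s-1}dx.$$
Since $B$ is an integer, the sum in \eqref{eq:circle} equals $\frac1{2\pi i}\int_{(1)}D(s,a/q)\widetilde w(s)ds$. We move the contour to $\re s=1/4$. As $\widetilde w(1/k)/k=B^{1/k}I_k(B\beta)+O(1)$, we obtain
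\begin{equation}\label{eq:g}
g(\alpha)\prec1+\int_\R|D(\tfrac14+it,a/q)\,\widetilde w(\tfrac14+it)|\,dt.
\end{equation}
On this line,
$$\int_\R|\widetilde w|^2dt\ll B^{1/2},\qquad\text{and}\qquad\widetilde w\ll\min\{B^{1/4}|t|^{-1},B^3t^{-2}\}\quad\text{for }|t|\geq30W.$$
The first bound is Plancherel's formula. The bound $B^{1/4}|t|^{-1}$ follows by partial integration against the phase $2\pi\beta x+t\log x$, because $w(x)x^{1/4}/(t+2\pi\beta x)$ has total variation $O(B^{1/4}|t|^{-1})$ on $[0,B+1]$. The last bound follows on integrating $x^{s-1}$ twice.

Split the integral in \eqref{eq:g} into the range $|t|\leq30W$ and dyadic ranges beyond it. Applying Cauchy's inequality and \eqref{eq:Dmean} in each range, we get
$$\suma_ag(a/q+\beta)^2\prec qWB^{1/2}.$$
The integral of this over $\{\beta:W\leq H/q\}$ is $\prec q^{-1}H^2B^{-1/2}$. It remains to sum over $q\leq H$.
\end{proof}

By Cauchy's inequality we also have $\int_{\{h\leq H\}}|g|\,d\alpha\prec H^2B^{-3/4}$. Dividing $\MM$ dyadically according to the size of $h$, we deduce
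\begin{align}
\int_\MM g^2\Phi^{n-1}d\alpha&\prec B^{(n+1)/4}+B^{\kappa-1/2},\label{eq:quad}\\
\int_\MM|g|\Phi^p\,d\alpha&\prec B^{p/2-3/4}\qquad(4\leq p\leq n).\label{eq:lin}
\end{align}

\subsubsection{The remainder averaged over squares}
For $n\geq5$ we need a better bound for $\int_\MM f_2^ng\,d\alpha$ than \eqref{eq:lin} provides. Only real characters contribute to this integral, and for these we can follow the argument of Bateman and Grosswald \cite{BG}.

\begin{lem}\label{lem:real}
Let $\chi$ be a real character modulo $r$, where $r\mid q$. For $t>0$ we have
$$\sum_{\substack{1\leq v\leq t\text{ squareful}\\ \gcd(v,dq)=1}}\chi(v)=\sum_{k=2,3}\Res_{s=1/k}Z(s,\chi)\frac{t^s}s+O\bigl((dq)^\eps r^{4/7}\omega(t)\bigr).$$
\end{lem}
\begin{proof}
Let $0<b\leq1$ and $t\geq1$, and let $\psi(x)=x-\lfloor x\rfloor-1/2$. We count the pairs $x\in\Z_{\geq1}$, $z\in b+\Z_{\geq0}$ with $x^2z^3\leq t$. The hyperbola method and Euler's summation formula show that their number is
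$$\zeta(\tfrac32,b)t^{1/2}+\zeta(\tfrac23)t^{1/3}-\sum_{z\leq t^{1/5}}\psi(t^{1/2}z^{-3/2})-\sum_{x\leq t^{1/5}}\psi(t^{1/3}x^{-2/3}-b)+O(1),$$
where $\zeta(s,b)$ is the Hurwitz zeta function. Van der Corput's theorem \cite[Chapter 2]{Kra} states that $\sum\psi(\phi(m))\ll V\Lambda^{1/3}+\Lambda^{-1/2}$, if $m$ runs over an interval of length at most $V$, with $V\geq1$, on which $|\phi''|\asymp\Lambda$. So a range $z\asymp V$ contributes $O(t^{1/6}V^{-1/6}+t^{-1/4}V^{7/4})$, and a range $x\asymp V$ contributes $O(t^{1/9}V^{1/9}+t^{-1/6}V^{4/3})$. Treating $z\leq t^{1/7}$ trivially, we find that both sums are $O(t^{1/7})$, uniformly in $b$.

From now on $x,z$ are positive integers. For $t>0$ define $R(t)$ by
$$\sum_{x^2z^3\leq t}\chi(z)=L(\tfrac32,\chi)t^{1/2}+\frac{\zeta(2/3)}r\Bigl(\sum_{z\bmod r}\chi(z)\Bigr)t^{1/3}+R(t).$$
Summing over $x$ first gives $R(t)\ll t^{1/3}$. If $t\geq r^3$, we split $z$ into classes modulo $r$ and apply the preceding count at $t/r^3$, which gives $R(t)\ll r(t/r^3)^{1/7}$. Hence $R(t)\ll r^{4/7}t^{1/7}$ for all $t>0$.

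The corresponding remainder for the series $\zeta(2s)L(3s,\chi)/\zeta(6s)$ is $R_1(t)=\sum_m\mu(m)R(t/m^6)$. We claim that $R_1(t)\ll r^{4/7}\omega(t)$. For bounded $t$ this follows from $R(t)\ll t^{1/3}$. Otherwise let $1\leq M\leq t^{1/6}$ and put $\xi(M)=\sup_{V\geq M}V^{-1}|\sum_{m\leq V}\mu(m)|$. On $[V,2V]$, the function $m\mapsto R(t/m^6)$ has supremum and total variation $O(t^{1/2}V^{-3}+t^{1/3}V^{-2})$. Using partial summation for $m>M$, we get
$$R_1(t)\ll r^{4/7}(tM)^{1/7}+\xi(M)t^{1/2}M^{-2}.$$
By \cite{Wal} we have $\xi(M)\ll\exp(-c'\mathcal L(M))$ for some $c'>0$. If $c$ is small enough, the choice $M=t^{1/6}\exp(-7c\mathcal L(t))$ proves the claim. If $\zeta(s)\neq0$ for $\re s>\theta$, then $\xi(M)\ll M^{\theta-1+\eps}$, and we take $M=t^{5/(44-14\theta)}$.

Finally,
$$Z(s,\chi)=\frac{\zeta(2s)L(3s,\chi)}{\zeta(6s)}\prod_{p\mid dq}\frac{(1-p^{-2s})(1-\chi(p)p^{-3s})}{1-p^{-6s}}.$$
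The product is a Dirichlet series $\sum b_mm^{-s}$ with $\sum|b_m|m^{-1/7}\ll(dq)^\eps$. The lemma follows by convolution and \eqref{eq:omega}.
\end{proof}

A superscript $\natural$ will denote the average of a function of $a$ over the arguments $ab^2$, with $b\in(\Z/q\Z)^\times$.

\begin{prop}\label{prop:linear}
For $n\geq5$ we have $\int_\MM f_2^ng\,d\alpha\ll d^\eps B^{\kappa-1/2}\omega(B)$.
\end{prop}
\begin{proof}
The range of $\beta$ on a major arc does not depend on $a$. So by Lemma \ref{lem:sigma} we may replace $g$ by $g^\natural$. The series $D^\natural$ is given by \eqref{eq:D} with $\chi$ restricted to real characters. By Lemma \ref{lem:real}, \eqref{eq:omega} and \eqref{eq:smooth}, the sum of its coefficients up to $t$ is
$$\sigma_2(a/q)t^{1/2}+\sigma_3^\natural(a/q)t^{1/3}+O\bigl((dq)^\eps q^{1/14}\omega(t)\bigr).$$
Partial summation gives $g^\natural(a/q+\beta)\ll(dq)^\eps q^{1/14}(1+B|\beta|)\omega(B)$. By \eqref{eq:P}, the integral is therefore
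$$\ll d^\eps B^{n/2-1}\omega(B)\sum_{q=1}^\infty q^{15/14-n/2+\eps}\int_\R(1+|\gamma|)^{1-n/2}d\gamma.$$
The sum and the integral converge for $n\geq5$.
\end{proof}

\begin{theo}\label{theo:major}
For $n\geq4$ we have
$$\int_\MM\bigl(F^{n+1}+(n+1)F^ng\bigr)d\alpha=\sum_{j=0}^2A_j(d)B^{\kappa-j/6}+O(d^\eps E(B)).$$
\end{theo}
\begin{proof}
Proposition \ref{prop:mainterms} deals with $F^{n+1}$. If $n=4$, then $\int_\MM F^4g\,d\alpha\prec B^{5/4}$ by \eqref{eq:lin}. If $n\geq5$, we note that $F^n-f_2^n\prec\Phi^{n-1/3}$. By \eqref{eq:lin} this difference contributes $\prec B^{\kappa-5/12}$, which is acceptable because $\omega(B)\geq B^{1/7}$. Proposition \ref{prop:linear} completes the proof.
\end{proof}

\subsection{Minor arcs}
For $\eta>0$ let
$$\mathfrak E=\{\alpha\in T:|f(\alpha)|>(dB)^\eta\Phi(\alpha)\}.$$
This set contains all points of the minor arcs at which $f$ is much larger than $B^{1/4}$. It may also meet the major arcs. Our aim is the following estimate.

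\begin{theo}\label{theo:minor}
For every fixed $\eta>0$ we have
$$\int_{\mathfrak E}|f|^6d\alpha\prec B^{8/5}\qquad\text{and}\qquad\int_{\mathfrak E}|f|^5d\alpha\prec B^{13/10}.$$
Under the hypothesis of Theorem \ref{theo:cond}(i), the second integral is $\prec B^{5/4}$.
\end{theo}

We begin with moments over the whole circle. The first bound below is the fourth moment estimate of \cite{VV}. For the second we apply Cauchy's inequality in each of the two variables, a device that appears in \cite[Section 3]{Shute}. We keep the diagonal terms, whose omission there is the gap noted in \cite{BD}.

\begin{lem}\label{lem:moments}
Let $X,Y\geq1$ with $X^2Y^3\leq B$. Let $\mathcal A$ be a set of integer pairs $(x,y)\in[X,2X)\times[Y,2Y)$ with $y$ squarefree, and put $S(\alpha)=\sum_{(x,y)\in\mathcal A}e(\alpha x^2y^3)$. Then
$$\int_T|S|^4\prec X^2Y^3,\qquad\int_T|S|^6\prec X^4Y^4,\qquad\int_T|S|^6\prec X^4Y^3+X^3Y^5+X^2Y^6.$$
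\end{lem}
\begin{proof}
The numbers $x^2y^3$ with $(x,y)\in\mathcal A$ are distinct. We denote them by $v$ or $v'$. Thus $\int_T|S|^2=A$, where $A=\#\mathcal A\ll XY$. Cauchy's inequality gives
$$|S|^2\ll Y(A+U)\qquad\text{and}\qquad|S|^2\ll X(A+U'),$$
where
$$U(\alpha)=\sum_{\substack{(x_1,y),(x_2,y)\in\mathcal A\\x_1\neq x_2}}e(\alpha y^3(x_1^2-x_2^2)),\qquad U'(\alpha)=\sum_{\substack{(x,y_1),(x,y_2)\in\mathcal A\\y_1\neq y_2}}e(\alpha x^2(y_1^3-y_2^3)).$$
By the divisor bound, the Fourier coefficients of $U$ and $U'$ are $\prec1$. Hence $\int_TU|S|^2$ and $\int_TU'|S|^2$ are $\prec(XY)^2$. The first estimate follows.

For the second, we use $|S|^6\ll XY(A+U)(A+U')|S|^2$. It remains to show that $\int_TUU'|S|^2\prec(XY)^3$. By the divisor bound, this integral is $\prec$ the number of solutions of
$$y^3u+x^2u'=v-v'$$
with $x\in[X,2X)$, squarefree $y\in[Y,2Y)$, $0<|u|<4X^2$ and $u'\neq0$. If $v=v'$, we choose $v,y,u$ in $O(X^3Y^2)$ ways, and this leaves $\prec1$ choices for $x,u'$. Now fix $v\neq v'$. The number $r=\gcd(x^2,y^3)$ divides $v-v'$, so it has $\prec1$ possible values. Write $r=r_1^2r_2^3$ with $r_1r_2$ squarefree. Then $r_1r_2^2\mid x$ and $r_1r_2\mid y$, which leaves $O(XY/r)$ pairs $(x,y)$. For each pair, $u$ is determined modulo $x^2/r$, so there are $O(r)$ choices of $(u,u')$. The total is $\prec(XY)^3$, as required.

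For the third estimate, note that $|S|^2\ll XY^2$ where $U\leq A$, and that $|S|^2\ll YU$ elsewhere. Therefore
$$\int_T|S|^6\ll X^3Y^5+Y^2\int_TU^2|S|^2.$$
The last integral is $\prec$ the number of solutions of $y_1^3u_1+y_2^3u_2=v-v'$ with $y_i\in[Y,2Y)$ and $|u_i|<4X^2$. Suppose that $\gcd(y_1,y_2)=r$, so that $v\equiv v'\bmod r^3$. Given $v$ and $v'$, there are $O(Y^2/r^2)$ pairs $(y_1,y_2)$, and for each of them $O(1+X^2r^3/Y^3)$ pairs $(u_1,u_2)$.

The number of pairs $v\equiv v'\bmod r^3$ is the squared $\ell^2$-norm of the distribution of the $v$ modulo $r^3$. By the triangle inequality it is at most $(\sum_yN_y^{1/2})^2$, where
$$N_y=\#\{x,x'\in[X,2X):r^3\mid y^3(x^2-x'^2)\}\prec X+X^2\gcd(r,y)^3r^{-3}.$$
As $\sum_{y<2Y}\gcd(r,y)^{3/2}\ll Yr^{1/2+\eps}$, there are $\prec XY^2+X^2Y^2r^{-2}$ such pairs. We conclude that
$$\int_TU^2|S|^2\prec\sum_{r<2Y}\Bigl(\frac{Y^2}{r^2}+\frac{X^2r}Y\Bigr)\Bigl(XY^2+\frac{X^2Y^2}{r^2}\Bigr)\prec X^4Y+X^3Y^3+X^2Y^4,$$
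which gives the third estimate.
\end{proof}

For $\ell\mid d$ and $Y\in\{1,2,4,\dots\}$, let $\mathcal K$ be the set of integers $k=\ell y^3\leq B$, where $y\in[Y,2Y)$ is squarefree and prime to $d$. For the rest of this subsection we put
$$S(\alpha)=S_{\ell,Y}(\alpha)=\sum_{k\in\mathcal K}\ \sum_{1\leq x\leq\sqrt{B/k}}e(\alpha kx^2).$$
Then $f=2\re\sum_{\ell,Y}S_{\ell,Y}$, and the number of nonempty sums $S_{\ell,Y}$ is $\prec1$. Each has $O((B/Y)^{1/2})$ terms. We split $x$ dyadically and apply Lemma \ref{lem:moments} in the variable $\ell\alpha$. This gives
\begin{equation}\label{eq:moments}
\int_T|S|^4\prec B,\qquad\int_T|S|^6\prec\min\{B^2Y^{-2},\ B^2Y^{-3}+B^{3/2}Y^{1/2}+BY^3\}.
\end{equation}
In particular,
\begin{equation}\label{eq:f4}
f\prec B^{1/2},\qquad\int_Tf^4d\alpha\prec B.
\end{equation}

For small $Y$ we have to exclude the peaks of $S$ on the major arcs. For this we count triples of rational approximations. Let $\mathcal T_N(\alpha)$ be the number of $(\ul k,\ul m,\ul b)\in\mathcal K^3\times\Z_{\geq1}^3\times\Z^3$ such that $k_i\mid m_i$ and $\|(m_i,b_i)\|_\alpha\leq N$ for $i=1,2,3$, and such that the three fractions $b_i/m_i$ are distinct.

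\begin{lem}\label{lem:triples}
Let $N\leq4B$ be a power of two, and put $J=N^3/(BY^3)$. Then
$$\int_T\mathcal T_N(\alpha)d\alpha\prec B^{-1}(J^2+JY^3).$$
\end{lem}
\begin{proof}
Replacing $\alpha$ by $\alpha+1$ replaces $\ul b$ by $\ul b+\ul m$. So the integral is the sum, over $\ul k$, $\ul m$ and $\ul b\in\Z^3/\Z\ul m$, of the measure of the set of real $\alpha$ for which the conditions hold. This measure is at most $2N/(B\max_im_i)$.

Suppose that the set is nonempty, and consider the vector product $\ul c=\ul m\times\ul b$. Its coordinates are nonzero, and $|c_i|\leq N^2/B$ by \eqref{eq:det}. They are divisible by $r=\gcd(m_1,m_2,m_3)$. Moreover, $\ul m$ and $\ul c$ determine $\ul b$ modulo $\Z\ul m/r$, so they leave at most $r$ classes modulo $\Z\ul m$.

We restrict to $M/2<\max_im_i\leq M$ and $R\leq r<2R$, where $M,R\leq N$ are powers of two. Write $k_i=\ell y_i^3$ and $z_i=(m_i/k_i)(c_i/r)$. Since $\ul m\cdot\ul c=0$, we have
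$$y_1^3z_1+y_2^3z_2+y_3^3z_3=0,\qquad0<|z_i|\leq V,\quad\text{where }V=\frac{JM}{NR}.$$
As $m_i/k_i$ divides $z_i$, the pair $(\ul y,\ul z)$ leaves $\prec1$ choices for $\ul m$, and $\ul m$ then determines $r$ and $\ul c$.

Put $t=\gcd(y_1,y_2,y_3)$. Then $t^3\mid r$, so $t\leq(2R)^{1/3}$. For given $t$ there are $O(Y^3/t^3)$ triples $\ul y$. For each of them, $\ul z$ lies in a sublattice of $\Z^3$ of rank two and determinant $\gg(Y/t)^3$. This leaves $O(V^2t^3/Y^3+V)$ choices for the nonzero vector $\ul z$. Hence there are $O(V^2R^{1/3}+VY^3)$ pairs $(\ul y,\ul z)$, and our range contributes
$$\prec\frac{RN}{BM}\bigl(V^2R^{1/3}+VY^3\bigr)\leq B^{-1}(J^2+JY^3).$$
Summing over $M$ and $R$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:large}
For $\lambda\geq1$, let $\Omega(\lambda)$ be the measure of the set of $\alpha\in T$ with $|S(\alpha)|\geq\max\{\lambda,(dB)^{\eta/2}\Phi(\alpha)\}$. Then
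$$\Omega(\lambda)\prec B^3Y^3\lambda^{-12}+BY^3\lambda^{-6}.$$
\end{prop}
\begin{proof}
We may assume that $dB$ is large in terms of $\eta$. Let $\alpha$ lie in the set. For $k\in\mathcal K$ put $X=(B/k)^{1/2}$. Choose coprime integers $q_k,b_k$ with $1\leq q_k\leq X$ and $|q_kk\alpha-b_k|\leq1/X$, and put
$$m_k=kq_k,\qquad h_k=\|(m_k,b_k)\|_\alpha.$$
Then $h_k/k=q_k+X^2|q_kk\alpha-b_k|\leq2X$, and in particular $h_k\leq2B$. The standard approximation to a quadratic Weyl sum \cite[Theorems 4.1 and 4.2]{Vau} gives
$$\sum_{x\leq X}e(\alpha kx^2)\ll X(h_k/k)^{-1/2}+(h_k/k)^{1/2+\eps}\prec(B/h_k)^{1/2}.$$
Hence there is a power of two $N\leq4B$ for which the set $\mathcal K'=\{k\in\mathcal K:N/2<h_k\leq N\}$, of cardinality $K$ say, satisfies
\begin{equation}\label{eq:pigeon}
|S(\alpha)|\prec K(B/N)^{1/2}.
\end{equation}

Next we bound the number of $k\in\mathcal K'$ for which $b_k/m_k$ equals a given reduced fraction $b/m$. For such $k$, the vector $(m_k,b_k)$ is $(m,b)$ times a multiple of $k/\gcd(k,m)$. So $m\leq2B$ and $N\geq h_k\geq h(\alpha)k/\gcd(k,m)$. We also have
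\begin{equation}\label{eq:gcdsum}
\sum_{y\geq1}\Bigl(\frac{\gcd(\ell y^3,m)}{\ell y^3}\Bigr)^{1/2}\leq\sum_{y\geq1}\Bigl(\frac{\gcd(y,m)}y\Bigr)^{3/2}\leq\zeta(\tfrac32)\tau(m).
\end{equation}
By \eqref{eq:pigeon}, the number of such $k$ is therefore
$$\prec(N/h(\alpha))^{1/2}\prec K\Phi(\alpha)/|S(\alpha)|\leq K(dB)^{-\eta/2}.$$
As $dB$ is large, it is at most $K/4$. It follows that $\mathcal T_N(\alpha)\geq K^3/3$.

By Lemma \ref{lem:triples}, the $\alpha$ with a given $N$ and with $K$ in a given dyadic range form a set of measure $\prec K^{-3}B^{-1}(J^2+JY^3)$. From \eqref{eq:pigeon} we have $N\prec BK^2\lambda^{-2}$, so $J\prec B^2K^6Y^{-3}\lambda^{-6}$. The measure is thus
$$\prec B^3K^9Y^{-6}\lambda^{-12}+BK^3\lambda^{-6}.$$
Since $K\leq Y$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:minor}]
Again we may assume that $dB$ is large. If $\alpha\in\mathfrak E$, then the sum $S=S_{\ell,Y}$ of largest modulus at $\alpha$ satisfies $f(\alpha)\prec|S(\alpha)|$, and so $|S(\alpha)|\geq(dB)^{\eta/2}\Phi(\alpha)$. It thus suffices to bound the moments of each $S$ over the set where this last inequality holds.

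Consider the sixth moment. If $Y\geq B^{2/15}$, it is $\prec B^{8/5}$ by \eqref{eq:moments}: we use the first entry of the minimum when $Y\geq B^{1/5}$, and the second otherwise. Let $Y<B^{2/15}$. The fourth moment gives $\Omega(\lambda)\prec B\lambda^{-4}$. Together with Proposition \ref{prop:large}, this yields
$$\lambda^6\Omega(\lambda)\prec B^{3/4}(B^3Y^3)^{1/4}+BY^3\ll B^{8/5}.$$
Summing over the powers of two $\lambda\ll B^{1/2}$ proves the first estimate. The second follows from it by Cauchy's inequality and \eqref{eq:f4}.

Under the hypothesis of Theorem \ref{theo:cond}(i), two of the variables in $v_1+v_2=v_3+v_4$ leave $\prec1$ choices for the other two. Hence $\int_T|S|^4\prec B/Y$. For $Y\geq B^{1/6}$ we get $\int_T|S|^5\prec(B/Y)^{3/2}\leq B^{5/4}$. For $Y<B^{1/6}$, Proposition \ref{prop:large} gives
$$\lambda^5\Omega(\lambda)\prec(B/Y)^{7/8}(B^3Y^3)^{1/8}+(B/Y)^{1/2}(BY^3)^{1/2}\ll B^{5/4},$$
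and we sum over $\lambda$ as before.
\end{proof}

\section{Towards the main problem}
We now put the two parts of Section \ref{sec:circle} together.

\begin{theo}\label{theo:Md}
For $n\geq4$, squarefree $d$ and real $B\geq1$, we have
$$\#M_d(B)=\sum_{j=0}^2A_j(d)B^{\kappa-j/6}+O(d^\eps E(B)).$$
\end{theo}
\begin{proof}
Since $A_j(d)\ll d^\eps$, we may assume that $B\geq16$ is an integer. On $\MM$, Taylor's formula gives
$$f^{n+1}=F^{n+1}+(n+1)F^ng+O\bigl(g^2(|f|+|F|)^{n-1}\bigr).$$
By \eqref{eq:P} we have $F\ll(dB)^\eta\Phi$. So the error here is $O(|f|^{n+1})$ on $\mathfrak E$, and $O((dB)^{(n-1)\eta}g^2\Phi^{n-1})$ elsewhere. On $\mathfrak m\setminus\mathfrak E$ we have $f\ll(dB)^\eta B^{1/4}$. By \eqref{eq:circle} and \eqref{eq:quad}, it follows that $\#M_d(B)$ differs from the integral in Theorem \ref{theo:major} by
$$\prec(dB)^{(n+1)\eta}\bigl(B^{(n+1)/4}+B^{\kappa-1/2}\bigr)+\int_{\mathfrak E}|f|^{n+1}d\alpha.$$
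For $n=4$ the last integral is bounded in Theorem \ref{theo:minor}. For $n\geq5$, that theorem and \eqref{eq:f4} show that it is $\prec B^{(n-5)/2+8/5}=B^{\kappa-2/5}$. In this case $(n+1)/4\leq\kappa-1/2$ and $E(B)\geq B^{\kappa-5/14}$. Taking $\eta$ small in terms of $\eps$ and $n$ completes the proof.
\end{proof}

For $j=0,1,2$ we define
\begin{equation}\label{eq:Cj}
C_j=\frac12\sum_{d=1}^\infty\mu(d)A_j(d)d^{-2\kappa+j/3}.
\end{equation}
These series converge absolutely, because $2\kappa-j/3\geq7/3$.

\begin{theo}\label{theo:Nplus}
For $n\geq4$ we have $N^+(B)=\sum_{j=0}^2C_jB^{\kappa-j/6}+O(E(B))$.
\end{theo}
\begin{proof}
Insert Theorem \ref{theo:Md} into \eqref{eq:mobius}. Since $E(B/d^2)\ll d^{-5/2}E(B)$, the errors add up to $O(E(B))$. Extending the main terms to all $d$ costs $O(B^{1/2+\eps})$.
\end{proof}

\section{Rational points on the orbifold $(\PP^{n-1},\Delta)$}\label{sec:orbi}
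\subsection{The main theorem}
\begin{proof}[Proof of Theorems \ref{theo:main} and \ref{theo:cond}]
Take $d=1$ in the definition of $f$. By \eqref{eq:f4}, the points with a zero coordinate number
$$N(B)-N^+(B)\leq(n+1)\int_T(1+f)^nd\alpha\ll B^{\kappa-1/2+\eps}.$$
So Theorem \ref{theo:Nplus} holds for $N(B)$ as well. When $n=4$, the term $C_2B^{7/6}$ is absorbed by the error. The inequalities $C_0>0$ and $C_1<0$ are proved in Proposition \ref{prop:constants} below.
\end{proof}

\subsection{Description of the constants}
Let $y$ be a squarefree integer of either sign. We denote by $\mu_{y,p}$ the image of the Haar probability measure on $\Z_p$ under $x\mapsto x^2y^3$. Let $\nu_p$ be the probability measure on $\Z_p$ that is invariant under $\Z_p^\times$ and satisfies
$$\nu_p(p^j\Z_p^\times)=\frac{p^{-j/3}}{\lambda_p}\quad(j\neq1),\qquad\text{where }\lambda_p=\sum_{j\geq0,\ j\neq1}p^{-j/3}.$$
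For a tuple $\ul y=(y_1,\dots,y_n)$ of squarefree integers, we define
\begin{align*}
\varrho_p(\ul y)&=\lim_{l\to\infty}p^l(\nu_p\times\mu_{y_1,p}\times\dots\times\mu_{y_n,p})\Bigl\{\ul z\in\Z_p^{n+1}\setminus p\Z_p^{n+1}:\sum_{i=0}^nz_i\equiv0\bmod p^l\Bigr\},\\
\varrho_\infty(\ul y)&=\int_\R\bigl(I_3(\gamma)+I_3(-\gamma)\bigr)\prod_{i=1}^nI_2(\sgn(y_i)\gamma)\,d\gamma.
\end{align*}

\begin{prop}\label{prop:constants}
For $n\geq4$ these limits exist, and
$$C_1=\frac{n+1}2\cdot\frac{\zeta(2/3)}{\zeta(2)}\sum_{\ul y}\frac{\varrho_\infty(\ul y)\prod_p\varrho_p(\ul y)}{|y_1\cdots y_n|^{3/2}}.$$
The sum converges and is positive, so that $C_1<0$. Moreover, $C_0>0$.
\end{prop}
\begin{proof}
Consider the measures $\mu_y=\prod_p\mu_{y,p}$ and $\nu=\prod_p\nu_p$ on $\widehat\Z=\prod_p\Z_p$. We put
$$\mu_y^d(a/q)=\int_{d^2\widehat\Z}e\Bigl(\frac{az}{d^2q}\Bigr)d\mu_y(z),$$
and define $\nu^d(a/q)$ in the same way. We claim that
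\begin{equation}\label{eq:transforms}
\sigma_2(a/q)=d\sum_{y>0\text{ squarefree}}\frac{\mu_y^d(a/q)}{y^{3/2}},\qquad\sigma_3^\natural(a/q)=d^{2/3}\frac{\zeta(2/3)}{\zeta(2)}\nu^d(a/q).
\end{equation}
For the first identity, write
$$D(s,a/q)=d^{2s}\sum_{y>0\text{ squarefree}}y^{-3s}\sum_{x\geq1,\ d^2\mid x^2y^3}e\Bigl(\frac{ax^2y^3}{d^2q}\Bigr)x^{-2s}.$$
The coefficients of the inner series are bounded by $1$ and periodic in $x$, with mean $\mu_y^d(a/q)$. We multiply by $2s-1$ and let $s$ decrease to $1/2$. For the second identity, note that a real character whose cube is principal is itself principal. So \eqref{eq:D} gives
$$\sigma_3^\natural(a/q)=\frac{\zeta(2/3)}{\zeta(2)}\prod_{p\mid dq}\lambda_p^{-1}\sum_uu^{-1/3}\frac{\mu(q_u)}{\varphi(q_u)}.$$
This agrees with \eqref{eq:transforms}, as one sees by splitting the integral $\nu^d(a/q)$ according to the valuations of $z$ at the primes dividing $dq$.

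By Lemma \ref{lem:sigma} we may replace $\sigma_3$ by $\sigma_3^\natural$ in $A_1(d)$. The number $\sigma_3^\natural(a/q)$ is real, and $\mu_{-y}^d$ is the complex conjugate of $\mu_y^d$. Substituting \eqref{eq:transforms} into \eqref{eq:Cj}, we obtain
\begin{equation}\label{eq:C1}
C_1=\frac{n+1}2\cdot\frac{\zeta(2/3)}{\zeta(2)}\sum_{\ul y}\frac{\varrho_\infty(\ul y)}{|y_1\cdots y_n|^{3/2}}\sum_{d=1}^\infty\mu(d)\mathfrak S_d(\ul y),
\end{equation}
where
$$\mathfrak S_d(\ul y)=d^2\sum_{q=1}^\infty\suma_a\nu^d(a/q)\prod_{i=1}^n\mu_{y_i}^d(a/q).$$
To justify the rearrangement, put $\ell=\gcd(d,y)$ and $k=y^3/\ell^2=\ell(y/\ell)^3$. Then $\mu_y^d(a/q)=\frac\ell{dq}\sum_{x\bmod q}e(akx^2/q)$. The bound for quadratic Gauss sums and \eqref{eq:gcdsum} give
$$\sum_y|y|^{-3/2}|\mu_y^d(a/q)|\ll d^{-1+\eps}q^{-1/2+\eps}.$$
Also $\nu^d(a/q)\ll d^{-2/3+\eps}q^{-1/3+\eps}$, by Lemma \ref{lem:sigma} and \eqref{eq:transforms}. As $n\geq4$, the multiple sum in \eqref{eq:C1} converges absolutely.

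Fix $\ul y$. Let $\varrho_p'$ and $\varrho_p''$ be defined like $\varrho_p(\ul y)$, but with $\ul z$ running over $\Z_p^{n+1}$ and over $p^2\Z_p^{n+1}$ respectively. By orthogonality, $\varrho_p'$ is the part of $\mathfrak S_1(\ul y)$ with $q\in\{1,p,p^2,\dots\}$, and $\varrho_p''$ is the same part of $\mathfrak S_p(\ul y)$. So these limits exist, and the bounds above show that $\sum_p(|\varrho_p'-1|+\varrho_p'')$ converges. None of our measures gives mass to $p\Z_p^\times$, so $\varrho_p(\ul y)=\varrho_p'-\varrho_p''$. The Chinese remainder theorem now gives
$$\mathfrak S_d(\ul y)=\prod_{p\nmid d}\varrho_p'\prod_{p\mid d}\varrho_p'',\qquad\sum_{d=1}^\infty\mu(d)\mathfrak S_d(\ul y)=\prod_p\varrho_p(\ul y),$$
where the products converge absolutely. This proves the formula for $C_1$.

Each $\varrho_p(\ul y)$ is nonnegative. So is $\varrho_\infty(\ul y)$: by Fourier inversion it is the sum of the densities at $0$ of the two functions $\pm x_0^3+\sum_{i=1}^n\sgn(y_i)x_i^2$ on $[0,1]^{n+1}$. Now take $y_1=1$ and $y_2=-1$. Then these functions have nonsingular zeros inside the cube, so $\varrho_\infty(\ul y)>0$. For a prime $p$, write $z_i=x_i^2y_i^3$ for $i\geq1$. The conditions $x_2\in\Z_p^\times$ and $z_0,z_3,\dots,z_n\in p^3\Z_p$ define a set of positive measure. On this set $x_2^2-z_0-z_3-\dots-z_n$ is the square of a unit, also when $p=2$. So the $x_1$ that solve the congruence modulo $p^l$ have measure at least $p^{-l}$, and $\varrho_p(\ul y)>0$. The sum over $\ul y$ is therefore positive. Since $\zeta(2/3)<0$, we have $C_1<0$.

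The positivity of $C_0$ is part of \cite[Theorem 1.1]{VV}. It also follows from the computation above, if we use the first identity of \eqref{eq:transforms} in all $n+1$ variables.
\end{proof}

\end{document}
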